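\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}

\newcommand{\co}{\mathsf{co}}
\newcommand{\po}{\mathsf{po}}
\newcommand{\rf}{\mathsf{wr}}
\newcommand{\ww}{\mathsf{ww}}
\newcommand{\rw}{\mathsf{rw}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\ty}{\mathrm{type}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\ent}{\mathrm{entry}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\prog}{\mathcal{P}}
\newcommand{\bad}{\mathcal{B}}
\newcommand{\Res}{\mathcal{K}}
\newcommand{\lvl}[1]{\mathsf{#1}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Checking Safety Under Weak Transactional Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Many databases run transactions under a consistency model weaker than serializability. One way to show that a program tolerates this is to check that it is \emph{robust}, i.e., that all its traces are serializable. This says nothing about programs that have anomalies and are correct nonetheless. For those, one has to check \emph{safety} under the weak model itself, where even a finite-state program may have infinitely many configurations.

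We show that this problem is decidable for a whole class of models. With a fixed number of processes, it is decidable for every model that guarantees monotonic reads and defines visibility by a regular expression over the program order, the write-read relation, and the commit order. With unboundedly many processes, it is decidable for causal consistency, for parallel snapshot isolation, and for every mixture of seven standard isolation levels. Both results follow from one theorem, which gives a computable bound on the length of a shortest violation. We also show that safety becomes undecidable if reads need not be monotonic, or if an axiom may involve two read-write dependencies instead of one.
\end{abstract}

\section{Introduction}

A programmer who uses transactions would like to assume that they run one at a time. Databases, and replicated ones in particular, often promise less. They offer models such as causal consistency ($\lvl{CC}$), parallel snapshot isolation ($\lvl{PSI}$)~\cite{Sovran}, or snapshot isolation ($\lvl{SI}$), and they may let each transaction choose its own level. The basic verification question is whether a given program is still correct under the chosen model.

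Beillahi, Bouajjani, and Enea~\cite{BBE19} approach this question through robustness. They show that one can decide whether all traces of a finite-state program under $\lvl{SI}$ are serializable, for a fixed or an unbounded number of processes. Robustness is now known to be decidable for many other models~\cite{BBE19b,BBE21,CSAP26}. However, it can only certify programs that never exhibit the relaxations of the weak model. A program written for a causally consistent store usually does exhibit them.

In this paper, we consider the question itself: given a finite-state program, a consistency model, and a safety property, does some consistent trace violate the property? Under $\lvl{CC}$ or $\lvl{PSI}$, a transaction may read arbitrarily old versions, and the versions it may read together depend on an unbounded causal order. For shared memory without transactions, the problem has been settled one model at a time, and close models behave differently. It is decidable for TSO~\cite{ABBM10} and for strong release/acquire~\cite{LB22}, and undecidable for release/acquire~\cite{AAAK19,CP26}. To our knowledge, no general criterion for decidability was known, and the problem was open for transactions under $\lvl{CC}$ and $\lvl{PSI}$.

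Our first contribution is such a criterion (Theorem~\ref{th:main}). We use the axiomatic style of~\cite{BE19,AER25}. Transactions are totally ordered by a commit order, and a read may not return a version older than a write that is \emph{visible} to it. We call a model \emph{regular} if visibility is given by a regular expression over the program order, the write-read relation, and the commit order. The criterion shows that safety is decidable
\begin{enumerate}[(1),topsep=2pt]
\item for a fixed number of processes, under \emph{every} regular model with monotonic reads, i.e., in which a process never reads an older version of a variable after a newer one;
\item for an unbounded number of processes, when each transaction chooses any of read committed, read atomic, $\lvl{CC}$, $\lvl{PSI}$, prefix consistency, $\lvl{SI}$, and serializability.
\end{enumerate}
There is one algorithm, and the model is part of its input. The decidability results for TSO with a fixed number of threads and for strong release/acquire are special cases, and the latter extends to unboundedly many threads. As a consequence, one can compute exactly which choices of isolation levels keep a program safe.

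Our second contribution is to show that the hypotheses of (1) are needed (Theorem~\ref{th:undec}). Without monotonic reads, safety is undecidable for two processes under a simple model that lies between read atomic and $\lvl{CC}$. With monotonic reads and unboundedly many processes, it is undecidable for some regular model. The axiom of a regular model forbids cycles with one read-write dependency, and forbidding a single kind of cycle with two such dependencies gives undecidability again. The global commit order is needed too, by the known results on release/acquire.

These are decidability results for finitely many variables over a finite domain. The problem is not primitive recursive, already for $\lvl{CC}$ and for $\lvl{PSI}$ (Proposition~\ref{prop:lower}), and we do not determine its exact complexity.

\section{Overview}\label{sec:overview}

\begin{figure}[t]
\centering\small
\begin{tabular}{ll}
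\texttt{flip:} & \texttt{[r = x; x = 1-r; y = 1-r]}\\
\texttt{check:} & \texttt{[r1 = x; r2 = y; assert r1 == r2]}
\end{tabular}
\caption{A program that is safe but not robust under $\lvl{CC}$. Each process repeatedly runs either transaction, and both variables are initially $0$.}
\label{fig:ex}
\end{figure}

Consider the program in Figure~\ref{fig:ex} under $\lvl{CC}$. Two instances of \texttt{flip} may read the same version of $x$, so the program is not robust. Yet the assertion holds. The two transactions that \texttt{check} reads from are both visible to it, and both write $x$ and $y$, so neither can be older than the other. We want to decide such facts in general. We do so by showing that every sufficiently long violation can be shortened.

\head{Cutting a trace.} List the transactions of a trace in commit order and cut the list at some point. A read after the cut is \emph{open} if its source lies before the cut. We would like to choose two cuts $i<j$ and delete everything between them. The reads that are open at $j$ then need sources before $i$. These cannot be chosen independently. Giving a source to a transaction $t$ may make writes visible to a later transaction $t'$, which puts a lower bound on the sources of $t'$. We say that $t$ \emph{influences} $t'$. The influences after a cut form a labeled acyclic graph.

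\head{Taking the latest candidate.} Acyclic graphs are not well-quasi-ordered by embeddings, so we cannot expect the graph at $j$ to embed into the graph at $i$. We ask only for a \emph{simulation}. A transaction $t$ after $j$ may then be simulated by many transactions after $i$, and each of them proposes its own sources for the open reads of $t$. For each read we take the \emph{latest} proposal. The new source of $t$ comes from one transaction that simulates $t$, so the bounds it puts on $t'$ are met by some proposal for $t'$. Since they are lower bounds, they are also met by the latest proposal for $t'$.

\head{Skipping along chains.} To obtain a well-quasi-order, the simulation must be allowed to match an edge with a path, as in Kruskal's theorem. This is sound if sources do not become older along a chain of influences between two transactions of the same type. We call this property \emph{monotonicity}. For a fixed number of processes it follows from monotonic reads. For causal models it follows from the transitivity of visibility, whatever the number of processes.

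\section{Programs}\label{sec:programs}

Let $\mathbb{V}$ be a finite set of shared variables and $\mathbb{D}$ a finite data domain. A \emph{program} is a triple $\prog=(Q,\Sigma,\iota)$, where $Q$ is a finite set of local states, $\Sigma$ is a finite set of \emph{transaction types}, and $\iota:Q\to\mathbb{N}\cup\{\omega\}$ bounds the number of processes that start in each state. A type $a$ has a start state and an end state in $Q$, and two partial maps from $\mathbb{V}$ to $\mathbb{D}$. The first gives the values that $a$ \emph{reads} from other transactions, and the second gives the final values that $a$ \emph{writes}.

Finite-state programs in the syntax of~\cite{BBE19} have this form. There is one type for each way of running a transaction from a control location and register valuation to its commit, where runs with the same effect are identified.

A program is \emph{fixed} if $Q$ is a disjoint union of sets $Q_1,\dots,Q_n$, every type starts and ends in the same set, and $\iota$ is $1$ on one state of each set and $0$ elsewhere. Such a program has $n$ processes, and the type of a transaction determines its process. In general, a program may have both distinguished processes and processes with unboundedly many copies.

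\section{Safety Under Regular Consistency Models}\label{sec:models}

A \emph{trace} of $\prog$ of length $N$ consists of transactions $0,1,\dots,N$, listed in commit order. Transaction $0$ writes the initial value of every variable. Every $t\geq1$ has a process and a type $\ty(t)\in\Sigma$. For every variable $x$ that it reads, $t$ has a \emph{source} $\src(t,x)<t$, which writes to $x$ the value that $t$ reads. The types of the transactions of each process form a path in $Q$, and at most $\iota(q)$ of these paths start in $q$.

Usually the commit order is quantified existentially: a history is allowed if some total order extending the program order and the write-read relation satisfies the axioms. Including this order in the trace does not change the states that processes can reach.

\head{Path expressions.} Let $\Gamma$ be the finite alphabet with the following letters, each of which denotes a relation in a trace:
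\begin{enumerate}[label={--},topsep=2pt]
\item $\co_1$ relates each transaction to the next one in commit order;
\item $\po_1$ relates each transaction to the next one of the same process;
\item $\rf_x$, for $x\in\mathbb{V}$, relates $\src(t,x)$ to $t$;
\item the \emph{test} $[a]$, for $a\in\Sigma$, relates each transaction of type $a$ to itself.
\end{enumerate}
A word $w\in\Gamma^*$ denotes the composition $\sem{w}$ of its letters, and a language $L$ denotes $\sem{L}=\bigcup_{w\in L}\sem{w}$. No letter goes backward in commit order. We use the same notation for an expression and its relation, write $;$ for concatenation, and abbreviate
\[
\co=\co_1^+,\qquad \po=\po_1^+,\qquad \rf=\textstyle\bigcup_x\rf_x,\qquad \ww=\bigcup_{a,b}\,[a];\co;[b],
\]
where the last union is over the pairs of types that write a common variable.

\begin{definition}
A \emph{regular model} is a family $M=(L_x)_{x\in\mathbb{V}}$ of regular languages over $\Gamma$. A transaction $u<t$ is \emph{visible} to the read of $x$ in $t$ if $(u,t)\in\sem{L_x}$. A trace is \emph{consistent} if $u\leq\src(t,x)$ whenever $u$ writes $x$ and is visible to the read of $x$ in $t$.
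\end{definition}

Let the read-write dependency $\rw_x$ relate a transaction $t$ that reads $x$ to every writer $u\neq t$ of $x$ with $\src(t,x)<u$, and let $\rw=\bigcup_x\rw_x$. Consistency says that $\sem{L_x};\rw_x$ is irreflexive for every $x$.

\begin{table}[t]
\caption{Standard isolation levels as regular models.}\label{tab:levels}
\centering
\begin{tabular}{|l|l|}
\hline
Level & $L_x$\\
\hline
read committed ($\lvl{RC}$) & $\bigcup\{\rf_y;[a] : a\text{ reads }y\text{ before }x\}$\\
read atomic ($\lvl{RA}$) & $\po\cup\rf$\\
causal consistency ($\lvl{CC}$) & $(\po\cup\rf)^+$\\
parallel snapshot isolation ($\lvl{PSI}$) & $(\po\cup\rf\cup\ww)^+$\\
prefix consistency ($\lvl{PC}$) & $\co^*;(\po\cup\rf)$\\
snapshot isolation ($\lvl{SI}$) & $\co^*;(\po\cup\rf\cup\ww)$\\
serializability ($\lvl{SER}$) & $\co$\\
\hline
\end{tabular}
\end{table}

\head{Isolation levels.} Table~\ref{tab:levels} lists the axioms of Biswas and Enea~\cite{BE19}, together with $\lvl{PSI}$. Here $\lvl{CC}$ is the variant known as causal convergence. The definition of $\lvl{PSI}$ in~\cite{CBG15} asks for some transitive visibility relation containing $\po$, $\rf$, and $\ww$, and the table gives the least one. For $\lvl{RC}$, types also record the order of their reads. Repeated reads of a variable may differ at this level. We assume that their number in a transaction is bounded, and represent them by copies of the variable that are always written together.

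A \emph{mixed model} assigns one of the seven levels $\ell(a)$ to each type $a$. As in~\cite{BER25}, each read obeys the axiom of its own transaction, so $L_x=\bigcup_a L_x^{\ell(a)};[a]$.

\head{Safety.} Let $\bad$ be a deterministic finite automaton over $\Sigma$ that describes the bad behaviors. A \emph{violation} is a consistent trace such that $\bad$ accepts $\ty(1)\cdots\ty(N)$. The \emph{safety problem} asks, given $\prog$, $M$, and $\bad$, whether there is no violation. It includes assertion checking. For fixed programs it also includes the reachability of a \emph{global state}, which consists of the local state of each process and the last value written to each variable.

\head{Monotonicity.} The \emph{residual} of $L$ by a word $w$ is $w^{-1}L=\{w':ww'\in L\}$. A regular language has finitely many residuals, and they are computable. Let $\Res_{\rf}$ be the set of residuals $(w\,\rf_y)^{-1}L_x$ with $w\in\Gamma^*$ and $x,y\in\mathbb{V}$. We say that $t$ \emph{influences} $t'$, written $t\leadsto t'$, if $t<t'$ and $(t,t')\in\sem{K}$ for some $K\in\Res_{\rf}$.

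\begin{definition}\label{def:mono}
Let $\rho:\Sigma\to\{1,\dots,d\}$ assign a \emph{rank} to each type. The model $M$ is \emph{$\rho$-monotone} for $\prog$ if the following holds in every consistent trace of $\prog$. Whenever $t_0\leadsto t_1\leadsto\dots\leadsto t_k$, the transactions $t_0$ and $t_k$ have the same type $a$, and $\rho(\ty(t_l))\leq\rho(a)$ for all $l$, we have $\src(t_0,x)\leq\src(t_k,x)$ for every $x$ that $a$ reads.
\end{definition}

The reader may first think of $\rho$ as constant. We use ranks only to mix $\lvl{CC}$ with $\lvl{PSI}$.

A model has \emph{monotonic reads} (cf.~\cite{Terry}) if, in consistent traces, $\src(t,x)\leq\src(t',x)$ whenever $(t,t')\in\po$ and both read $x$. This holds as soon as $L_x$ contains $\rf_x;\po$.

\begin{proposition}\label{prop:mono}
In each of the following cases, $M$ is $\rho$-monotone for $\prog$, with an explicit $\rho$:
\begin{enumerate}[(a),topsep=2pt]
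\item $\prog$ is fixed and $M$ is a regular model with monotonic reads;
\item $\prog$ is arbitrary and $M$ is a mixed model;
\item $\prog$ is arbitrary and $L_x=(\rf\cup R)^+$ for all $x$, where $R$ is a regular language that uses no letter $\rf_y$.
\end{enumerate}
\end{proposition}

Case (c) covers causal consistency strengthened by any conflict relation between transaction types, in the style of~\cite{Gotsman16}. Take for $R$ the union of $\po$ and of all $[a];\co;[b]$ where $a$ and $b$ conflict.

\section{Reducing Safety to Bounded Model Checking}\label{sec:reduction}

We fix $\prog$, $M$, $\bad$, and $\rho$, and compute a bound on the length of a shortest violation. The proofs of the two lemmas below are in Appendices~\ref{app:wqo} and~\ref{app:splice}.

\subsection{Tails and Their Graphs}

A \emph{tail} is a nonempty finite sequence of transactions. Each has a type, a process, and a state of $\bad$. Each read either has a source earlier in the sequence or is marked \emph{open}. We identify tails that differ by a renaming of processes, so there are finitely many tails of each length. A \emph{suffix} of a tail is obtained by removing some of its first transactions (possibly none, but not all) and marking the reads from them as open. We write $\first(S)$ for the first transaction of a tail $S$, and $\first(S,p)$ for the first transaction of process $p$ in $S$. The letters of $\Gamma$ denote relations in a tail as they do in a trace.

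For a trace $\tau$ of length $N$ and $0\leq i<N$, let $S_i$ be the tail formed by $i+1,\dots,N$. A read is open in $S_i$ if its source is at most $i$. Each transaction $t$ carries the state of $\bad$ after $\ty(1)\cdots\ty(t-1)$. Since paths never go backward, a word relates two transactions in $S_i$ iff it relates them in $\tau$.

Let $\Res$ be the finite set consisting of all residuals of the languages $L_x$ and of the language $\co_1^*$. The \emph{graph} of a tail $S$ has two vertices for each transaction $t$:
\begin{enumerate}[label={--},topsep=2pt]
\item the vertex $t$, colored by $\ty(t)$ and the set of variables of its open reads;
\item the vertex $\ent(t)$, colored by $\ty(t)$ and a special mark.
\end{enumerate}
Edges are labeled in $\Res\times\Sigma$. Whenever $K\in\Res$, $(t,t')\in\sem{K}$, and $a=\ty(t')$, there are
\begin{enumerate}[label={--},topsep=2pt]
\item an edge labeled $(K,a)$ from $\ent(t)$ to $t'$, and
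\item if $K\in\Res_{\rf}$ and $t<t'$, an edge labeled $(K,a)$ from $t$ to $t'$.
\end{enumerate}
The \emph{rank} of the label $(K,a)$ is $\rho(a)$. The graph is acyclic and computable from $S$. The edges leaving $t$ are influences: they describe how a visibility path may continue after it enters the tail through an open read of $t$. The edges leaving $\ent(t)$ do the same for paths that enter through $\co_1$ or $\po_1$.

\subsection{Comparing Tails}

Write $v\Rightarrow_r v'$ if there is a path from $v$ to $v'$, possibly empty, whose labels have rank at most $r$. The \emph{height} of a vertex is the length of a longest path from it. The next definition is by induction on the height of $v$.

\begin{definition}\label{def:sim}
For vertices $v$ and $v'$ of two graphs, $v\preceq v'$ holds if they have the same color and, for every edge $v\xrightarrow{\alpha}w$ with $\alpha$ of rank $r$, there are vertices $f$ and $g$ such that
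\[
v'\xrightarrow{\alpha}f\Rightarrow_r g\qquad\text{and}\qquad w\preceq g .
\]
\end{definition}

For tails, we write $S\trianglelefteq S'$ if the following hold:
\begin{enumerate}[label=(T\arabic*),leftmargin=*,topsep=2pt]
\item $\first(S)$ and $\first(S')$ carry the same state of $\bad$;
\item $\ent(\first(S))\preceq\ent(\first(S'))$;
\item there is an injection $\pi$ from the processes of $S$ to those of $S'$ such that $\ent(\first(S,p))\preceq\ent(\first(S',\pi(p)))$ for all $p$.
\end{enumerate}
This relation is decidable. Recall that a quasi-order $\leq$ is a \emph{well-quasi-order} (wqo) if every infinite sequence $s_1,s_2,\dots$ has indices $k<l$ with $s_k\leq s_l$.

\begin{lemma}\label{lem:wqo}
The relation $\trianglelefteq$ is a wqo on tails.
\end{lemma}

\subsection{Shortening a Violation}

Let $\tau$ be a violation of length $N$, and let $0\leq i<j<N$ be such that $S_j\trianglelefteq S_i$, with injection $\pi$. For a transaction $t$ whose read of $x$ is open in $S_j$, put
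\begin{equation}\label{eq:new}
\new(t,x)=\max\{\src(g,x) : g\text{ is a transaction of }S_i\text{ and }t\preceq g\}.
\end{equation}
Here $t$ is a vertex of the graph of $S_j$, $g$ is a vertex of the graph of $S_i$, and $\src$ refers to $\tau$. We obtain $\tau'$ from $\tau$ in three steps. We delete the transactions $i+1,\dots,j$. We move every transaction $t>j$ from its process $p$ to the process $\pi(p)$. Finally, we give each read that is open in $S_j$ the source $\new(t,x)$.

\begin{lemma}\label{lem:splice}
If $M$ is $\rho$-monotone for $\prog$, then $\tau'$ is well defined and is a violation.
\end{lemma}

\subsection{Correctness}

\begin{theorem}\label{th:main}
Given a program $\prog$, a regular model $M$, a rank function $\rho$ such that $M$ is $\rho$-monotone for $\prog$, and an automaton $\bad$, one can compute a number $N_0$ such that, if there is a violation, then there is one of length less than $N_0$. Hence safety is decidable for these inputs.
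\end{theorem}

\begin{proof}
Call a tail \emph{irreducible} if it has no two suffixes $S$ and $S'$ such that $S$ is strictly shorter than $S'$ and $S\trianglelefteq S'$. Suffixes of irreducible tails are irreducible. So the irreducible tails form a forest, in which the parent of a tail is obtained by removing its first transaction. Each level of this forest is finite. An infinite branch would contradict Lemma~\ref{lem:wqo}, so the forest is finite by K\"onig's lemma.

The algorithm enumerates tails by length until it finds a length $N_0\geq1$ with no irreducible tail. No longer tail is irreducible either. Let $\tau$ be a violation of length at least $N_0$. Its tail $S_0$ is not irreducible, so $S_j\trianglelefteq S_i$ for some $i<j$, and Lemma~\ref{lem:splice} gives a shorter violation. Finally, there are finitely many traces of length less than $N_0$ up to renaming of processes, and we can test whether each is a violation. \qed
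\end{proof}

Together with Proposition~\ref{prop:mono}, this gives the results announced in the introduction.

\begin{corollary}\label{cor:main}
Safety is decidable for fixed programs under every regular model with monotonic reads. It is decidable for arbitrary programs under every mixed model, and in particular under $\lvl{CC}$ and $\lvl{PSI}$.
\end{corollary}

A program has finitely many assignments of levels to its types, and a fixed program has finitely many global states. Trying them all gives the following.

\begin{corollary}
Given $\prog$ and $\bad$, the set of assignments of isolation levels under which $\prog$ is safe is computable. Given a fixed program and two models, each of which is mixed or is regular with monotonic reads, it is decidable whether the program reaches the same global states under both.
\end{corollary}

The second problem is robustness with respect to states. Unlike robustness with respect to traces, it disregards anomalies that lead to no new state.

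\section{Limits of Decidability}\label{sec:limits}

Let $\lvl{H}$ be the regular model with $L_x=\po\cup\rf\cup(\rf;\rf)$. It extends read atomic by making the sources of a transaction's sources visible. It lies between $\lvl{RA}$ and $\lvl{CC}$, for both of which safety is decidable.

\begin{theorem}\label{th:undec}
Safety is undecidable in each of the following settings:
\begin{enumerate}[(a),topsep=2pt]
\item fixed programs with two processes, under $\lvl{H}$;
\item arbitrary programs, under the regular model $\lvl{H}\cup(\rf;\po)$, which has monotonic reads;
\item fixed programs with one process, under the model $L_x=\rf_x;\po$ with the additional axiom that $\rw;\ww;\rf;\rw$ is irreflexive.
\end{enumerate}
\end{theorem}

In each case the proof (Appendix~\ref{app:limits}) forces a reader to scan a sequence of old versions without skipping any. Consider versions $0,\dots,n$. A reader that moves forward can make at most $n$ moves. Under $\lvl{H}$, a reader can also move backward, by at most one version per move, so it needs at least $n$ moves to get from $n$ to $0$. Running the two scans in lockstep makes both exact.

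Our framework also assumes a single commit order. Release/acquire has the read axiom of $\lvl{CC}$, but with a separate write order for each variable, and safety under it is undecidable~\cite{AAAK19,CP26}.

The decidable cases are hard. The next statement adapts the reductions from lossy channel systems in~\cite{ABBM10,LB22}.

\begin{proposition}\label{prop:lower}
Under each of $\lvl{CC}$ and $\lvl{PSI}$, safety of fixed programs is $\mathbf{F}_{\omega^\omega}$-hard, and hence not primitive recursive.
\end{proposition}

\section{Related Work}

Beillahi, Bouajjani, and Enea reduce robustness against $\lvl{SI}$~\cite{BBE19}, against causal consistency~\cite{BBE19b}, and between $\lvl{CC}$, $\lvl{PC}$, and $\lvl{SI}$~\cite{BBE21} to reachability under serializability. For memory models, Conrado et al.~\cite{CSAP26} prove that robustness is in PSPACE for every prefix-closed model definable in Kleene algebra with tests; see also~\cite{CP26b}. Such results exploit the fact that a minimal non-serializable trace is almost serializable. A minimal safety violation need not be. Safety under $\lvl{PC}$ or $\lvl{SI}$ alone is simpler than the general case, since these levels have operational semantics with one snapshot per process~\cite{BBE19,BBE21}.

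Safety is known to be decidable for TSO and PSO~\cite{ABBM10}, for TSO with unboundedly many threads~\cite{AABN18}, for strong and weak release/acquire~\cite{LB22}, and for localized release/acquire~\cite{SL24}. Each proof builds an operational semantics tailored to its model. For release/acquire with unboundedly many threads, decidable cases are known when the replicated threads do not use compare-and-swap~\cite{GKM21}. In our terms, strong release/acquire is the mixed model in which each access is a transaction, read-modify-writes run at $\lvl{SER}$, and all other accesses run at $\lvl{CC}$. For fixed programs, the load-buffer semantics of TSO~\cite{AABN18} corresponds to $L_x=\po\cup\co^*;(\mathsf{wre}\cup F);\po^*$, where $\mathsf{wre}$ is $\rf$ between different processes and $F$ tests for a fence or a read-modify-write. We make no claim about PSO or the weak and localized variants of release/acquire.

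The closest work is that of Lahav and Boker~\cite{LB22}, to whom we owe the idea of ordering the \emph{futures} of a computation instead of its past. They describe the future of a thread by a set of lists of reads, and~\cite{LDW23} uses lists of whole stores in a program logic. Their update rules rest on a causality principle specific to causal memory. Our graphs are instead derived from the residuals of the visibility expression. This is what lets us handle transactions, visibility relations that are not transitive, and unboundedly many processes in one argument.

Several of our tools are classical. The search over tails follows the backward analysis of well-structured systems~\cite{ACJT96,FS01}. The relation $\preceq$ is a non-injective variant of Kruskal's tree embedding~\cite{Kruskal} with Friedman's gap condition~\cite{Simpson}, and our proof of Lemma~\ref{lem:wqo} follows the usual minimal bad sequence argument~\cite{NW63}. Taking a maximum in~\eqref{eq:new} is inspired by max-closed constraints~\cite{JC95} and tree duality~\cite{FV98} in constraint satisfaction. The description of consistency models by path expressions comes from~\cite{BE19,BER25,AER25}, where it is used to study the checking of a single history and the existence of available implementations.

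\appendix

\section{Proofs of Section~\ref{sec:models}}

\begin{proof}[of Proposition~\ref{prop:mono}]
Consider a chain $t_0\leadsto\dots\leadsto t_k$ as in Definition~\ref{def:mono}, with $k\geq1$, and a variable $x$ read by the common type $a$ of $t_0$ and $t_k$.

(a) Take $\rho$ constant. Since $t_0<t_k$ have the same type, they belong to the same process, and monotonic reads give the claim.

In the other two cases we show that $\src(t_0,x)$ is visible to the read of $x$ in $t_k$. The claim then follows from consistency.

(b) Give rank $1$ to the types of level $\lvl{CC}$ and rank $2$ to all others. Suppose that $t\leadsto t'$, and let $b=\ty(t')$. Then $(t,t')\in\sem{w'}$ for some word $w\,\rf_y\,w'$ in a language $L_z^{\ell(b)}$. In the languages of $\lvl{RC}$, $\lvl{RA}$, $\lvl{PC}$, $\lvl{SI}$, and $\lvl{SER}$, a letter $\rf_y$ can be followed only by tests. As $t<t'$, the level $\ell(b)$ is therefore $\lvl{CC}$ or $\lvl{PSI}$. The expressions $\po$ and $\ww$ contain no letter $\rf_y$. So $(t,t')\in(\po\cup\rf)^+$ if $\ell(b)=\lvl{CC}$, and $(t,t')\in(\po\cup\rf\cup\ww)^+$ in both cases.

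In particular, $\ell(a)$ is $\lvl{CC}$ or $\lvl{PSI}$. If it is $\lvl{CC}$, the rank condition forces all $t_l$ to have level $\lvl{CC}$, and $(t_0,t_k)\in(\po\cup\rf)^+$. If it is $\lvl{PSI}$, then $(t_0,t_k)\in(\po\cup\rf\cup\ww)^+$. Prefixing the $\rf_x$ edge from $\src(t_0,x)$ to $t_0$ gives the required path.

(c) Take $\rho$ constant. Every language in $\Res_{\rf}$ is contained in $(\rf\cup R)^*$. Hence $\src(t_0,x)$ is related to $t_k$ by $\rf_x;(\rf\cup R)^*\subseteq L_x$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:reduction}: The Well-Quasi-Order}\label{app:wqo}

We use two standard facts. A finite product of wqos is a wqo. By Higman's lemma~\cite{Higman}, finite sequences over a wqo form a wqo, where one sequence is below another if it is pointwise below a subsequence of it. Consequently, finite subsets of a wqo form a wqo under \emph{domination}: $X\leq Y$ if every element of $X$ is below some element of $Y$. An infinite sequence is \emph{bad} if it has no indices $k<l$ with $s_k\leq s_l$.

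For the induction we need a more general setting. Fix a finite set of labels with ranks in $\{1,\dots,d\}$, and a quasi-order $C$ of colors. A \emph{vertex} is a vertex of any finite acyclic graph with these labels and colors. Define $\preceq$ as in Definition~\ref{def:sim}, except that the color of $v$ has to be below that of $v'$. Write $v\sqsubseteq v'$ if $v'\Rightarrow_d g$ and $v\preceq g$ for some $g$.

\begin{lemma}
The relations $\preceq$ and $\sqsubseteq$ are quasi-orders.
\end{lemma}

\begin{proof}
Reflexivity follows by induction on the height. By induction on the length of the path, we have:
\begin{equation}\label{eq:transfer}
\text{if }v\preceq v'\text{ and }v\Rightarrow_r w,\text{ then }v'\Rightarrow_r w'\text{ for some }w'\text{ with }w\preceq w'.
\end{equation}
We prove that $v\preceq v'\preceq v''$ implies $v\preceq v''$ by induction on the height of $v$. Let $v\xrightarrow{\alpha}w$ with $\alpha$ of rank $r$. There is a path $v'\xrightarrow{\alpha}f\Rightarrow_r g$ with $w\preceq g$, and then a path $v''\xrightarrow{\alpha}f'\Rightarrow_r g'$ with $f\preceq g'$. By~\eqref{eq:transfer}, $g'\Rightarrow_r g''$ for some $g''$ with $g\preceq g''$. By induction, $w\preceq g''$, as required. Transitivity of $\sqsubseteq$ follows from that of $\preceq$ and from~\eqref{eq:transfer}. \qed
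\end{proof}

\begin{lemma}\label{lem:gap}
If $C$ is a wqo, then $\preceq$ is a wqo.
\end{lemma}

\begin{proof}
We use induction on $d$, for all label sets and all wqos $C$. If $d=0$, there are no edges and $\preceq$ only compares colors. Let $d\geq1$.

\smallskip\noindent\emph{Claim.} Let $v_1,v_2,\dots$ be vertices, and let $U$ be the set of vertices reachable from some $v_k$ by a nonempty path. If $(U,\sqsubseteq)$ is a wqo, then $v_k\preceq v_l$ for some $k<l$.

\smallskip
To prove the claim, keep only the vertices $v_k$ and those in $U$. Extend the color of each vertex with the set of its $\alpha$-successors, for each label $\alpha$ of rank $d$. These are finite subsets of $U$, which we order by domination with respect to $\sqsubseteq$. The extended colors form a wqo. Delete all edges of rank $d$, and let $\preceq'$ be the resulting relation. By the induction hypothesis, $v_k\preceq'v_l$ for some $k<l$.

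It remains to see that $v\preceq'v'$ implies $v\preceq v'$. We use induction on the original height of $v$. The original colors compare correctly. Let $v\xrightarrow{\alpha}w$ with $\alpha$ of rank $r$. If $r=d$, the extended colors give an edge $v'\xrightarrow{\alpha}f$ with $w\sqsubseteq f$, which is the required condition. If $r<d$, there is a path $v'\xrightarrow{\alpha}f\Rightarrow_r g$ with $w\preceq'g$. This path exists in the original graph, and $w\preceq g$ by induction. The claim is proved.

\smallskip
By the claim, it suffices to show that $\sqsubseteq$ is a wqo on all vertices. Suppose that it is not. Choose a $\sqsubseteq$-bad sequence $v_1,v_2,\dots$ in which each $v_k$ has the least height among the vertices $v$ such that $v_1,\dots,v_{k-1},v$ extends to a bad sequence. Let $U$ be as in the claim. Since $\preceq$ is contained in $\sqsubseteq$, the claim shows that $U$ contains a $\sqsubseteq$-bad sequence $w_1,w_2,\dots$. Choose $k_m$ such that $w_m$ is reachable from $v_{k_m}$ by a nonempty path. After dropping an initial segment of the $w_m$, we may assume that $k_1\leq k_m$ for all $m$. The sequence
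\[
v_1,\dots,v_{k_1-1},w_1,w_2,\dots
\]
is bad, because $v_k\sqsubseteq w_m$ with $k<k_1$ would give $v_k\sqsubseteq v_{k_m}$ with $k<k_m$. But $w_1$ has smaller height than $v_{k_1}$, which contradicts the choice of $v_{k_1}$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:wqo}]
The graphs of tails use finitely many labels and colors, so $\preceq$ is a wqo on their vertices by Lemma~\ref{lem:gap}. In particular, $\trianglelefteq$ is a quasi-order. Associate with a tail $S$ its first state of $\bad$, the vertex $\ent(\first(S))$, and the sequence of the vertices $\ent(\first(S,p))$ in any order. Compare these three components by equality, by $\preceq$, and by Higman's order over $\preceq$. The product is a wqo, and it implies (T1)--(T3). \qed
\end{proof}

\section{Proofs of Section~\ref{sec:reduction}: Correctness of the Shortening}\label{app:splice}

\begin{proof}[of Lemma~\ref{lem:splice}]
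The transactions of $\tau'$ keep the names $0,\dots,i,j+1,\dots,N$. Throughout, $\src$ refers to $\tau$. In every statement $v\preceq v'$, the vertex $v$ is in the graph of $S_j$ and $v'$ is in the graph of $S_i$.

\head{The sources are well defined.} Let the read of $x$ in $t$ be open in $S_j$. There is an edge labeled $(\co_1^*,\ty(t))$ from $\ent(j+1)$ to $t$. By (T2), $t\preceq g$ for some transaction $g$ of $S_i$, so the set in~\eqref{eq:new} is nonempty. Every such $g$ has the color of $t$. Thus $g$ reads the same value from $x$, and this read is open in $S_i$. Hence $\new(t,x)\leq i$, and $\new(t,x)$ writes to $x$ the value that $t$ reads.

\head{The result is a trace accepted by $\bad$.} Let $p$ be a process of $S_j$. By (T3), $\first(S_j,p)$ and $\first(S_i,\pi(p))$ have the same type, and so the same start state. Since $\pi$ is injective, in $\tau'$ the process $\pi(p)$ executes its own transactions up to $i$, followed by those of $p$ after $j$. Their types form a path in $Q$. This path starts where the path of $\pi(p)$ started in $\tau$, even if $\pi(p)$ has no transaction up to $i$. Every other process executes a prefix of its transactions in $\tau$. So the bounds $\iota$ are respected, and $\tau'$ is a trace of $\prog$. By (T1), $\bad$ accepts its sequence of types.

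\head{Matching an edge.} The following fact is the only place where monotonicity is used.

\smallskip\noindent$(\ast)$ \emph{Suppose that $v\preceq v'$, that $v\xrightarrow{(K,a)}t$, and that the read of $x$ in $t$ is open in $S_j$. Then there is an edge $v'\xrightarrow{(K,a)}f$ such that $f$ reads $x$ and $\src(f,x)\leq\new(t,x)$.}

\smallskip
Indeed, Definition~\ref{def:sim} gives a path $v'\xrightarrow{(K,a)}f\Rightarrow_{\rho(a)}g$ with $t\preceq g$. The transactions $t$, $f$, and $g$ all have type $a$. The path from $f$ to $g$ is a chain of influences in $\tau$ through types of rank at most $\rho(a)$. As $\tau$ is consistent, monotonicity gives $\src(f,x)\leq\src(g,x)$. By~\eqref{eq:new}, $\src(g,x)\leq\new(t,x)$.

\head{Consistency.} Let $t$ read $x$, let $u<t$ write $x$, and let $(u,t)\in\sem{w}$ in $\tau'$ for some $w\in L_x$. We must show that $u$ is at most the source of this read in $\tau'$.

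Every letter of $\Gamma$ denotes the same relation in $\tau$ and $\tau'$ when restricted to $\{0,\dots,i\}$. The same holds on $\{j+1,\dots,N\}$, where for $\po_1$ we use that $\pi$ is injective. If $t\leq i$ or $u>j$, the path from $u$ to $t$ therefore exists in $\tau$, and $u\leq\src(t,x)$. In both cases the source is unchanged in $\tau'$; in the second, this is because $\src(t,x)\geq u>j$.

So assume that $u\leq i$ and $t>j$. If the read is not open in $S_j$, its source is greater than $j$ and we are done. Assume that it is open. We must show that $u\leq\new(t,x)$. The path crosses the cut exactly once. Write $w=w_1\gamma w_2$ with $\gamma\in\Gamma$, so that in $\tau'$
\[
(u,b)\in\sem{w_1},\qquad(b,e)\in\sem{\gamma},\qquad(e,t)\in\sem{w_2},\qquad b\leq i,\quad e>j .
\]
The first and third parts are also paths in $\tau$. Let $K=(w_1\gamma)^{-1}L_x$. Then $w_2\in K$, so $(e,t)\in\sem{K}$ in $S_j$. We will find transactions $e'$ and $f$ of $S_i$ such that, in $\tau$,
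\begin{equation}\label{eq:goal}
(b,e')\in\sem{\gamma},\quad (e',f)\in\sem{K},\quad f\text{ reads }x,\quad \src(f,x)\leq\new(t,x).
\end{equation}
This suffices. We have $u\leq i<f$ and $w_1\gamma K\subseteq L_x$, so $u$ is visible to the read of $x$ in $f$. Consistency of $\tau$ then gives $u\leq\src(f,x)\leq\new(t,x)$.

The letter $\gamma$ is not a test, so there are three cases.
\begin{enumerate}[label={--},topsep=2pt]
\item $\gamma=\co_1$. Then $b=i$ and $e=j+1$. Take $e'=i+1$. By (T2), $\ent(e)\preceq\ent(e')$. Applying $(\ast)$ to the edge labeled $(K,\ty(t))$ from $\ent(e)$ to $t$ gives $f$.
\item $\gamma=\po_1$. Then $e=\first(S_j,p)$ for some $p$, and $b$ is the last transaction of $\pi(p)$ up to $i$. Take $e'=\first(S_i,\pi(p))$, so that $(b,e')\in\sem{\po_1}$ in $\tau$. By (T3), $\ent(e)\preceq\ent(e')$, and $(\ast)$ gives $f$ as before.
\item $\gamma=\rf_y$. Then the read of $y$ in $e$ is open in $S_j$ and $b=\new(e,y)$. Take for $e'$ a transaction that attains the maximum in~\eqref{eq:new}. Thus $e\preceq e'$ and $\src(e',y)=b$. We have $K\in\Res_{\rf}$. If $e<t$, there is an edge labeled $(K,\ty(t))$ from $e$ to $t$, and $(\ast)$ gives $f$. If $e=t$, then $w_2$ consists of tests. They also hold at $e'$, which has the type of $e$. Take $f=e'$. Since $t\preceq f$, we have $\src(f,x)\leq\new(t,x)$ by~\eqref{eq:new}.
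\end{enumerate}
In each case~\eqref{eq:goal} holds, so $\tau'$ is consistent. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:limits}}\label{app:limits}

\subsection{Undecidability}

A \emph{two-head automaton} $\mathcal{A}$ works on a word $w_0\cdots w_n$, where $w_0={\vdash}$, $w_n={\dashv}$, and these markers occur nowhere else. It starts in a state $s_0$ with both heads at position $0$. A transition $(s,h,\sigma,s')$ moves head $h\in\{1,2\}$ one position to the right, checks that the letter there is $\sigma$, and changes the state from $s$ to $s'$. A run is accepting if it ends in a final state with both heads at $n$. It is undecidable whether such an automaton accepts some word~\cite{Rosenberg}: with one head a configuration ahead of the other, it can check that the word is a halting computation of a Turing machine.

In the programs below, all variables are initially $\bot$, and no type reads $\bot$. Some types are called \emph{final}, and $\bad$ accepts the words that contain one of them. We show that there is a violation iff $\mathcal{A}$ accepts some word.

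\begin{proof}[of Theorem~\ref{th:undec}(a) and (b)]
The variables are $z$ and, for each head $h$, $y^h$ and $x^h_c$ with $c\in\mathbb{Z}_3$. A \emph{writer} process guesses a word $w_0\cdots w_n$ letter by letter and then stops. For each $i$ and $h$ it executes two transactions, called \emph{cells} of index $i$:
\begin{enumerate}[label={--},topsep=2pt]
\item $Y^h_i$ writes $(w_i,\,i\bmod 2)$ to $y^h$;
\item $X^h_i$ writes $w_i$ to $x^h_{i\bmod 3}$ and, if $i>0$, reads $x^h_{(i-1)\bmod 3}$.
\end{enumerate}
No other process writes these variables. Since $\po$ is part of visibility, $X^h_i$ reads from $X^h_{i-1}$.

\emph{Reader} transactions keep in $z$ a tuple $(s,e_1,e_2,c_1,c_2)$, where $s$ is a state of $\mathcal{A}$, $e_h\in\mathbb{Z}_2$, and $c_h\in\mathbb{Z}_3$. They are of two kinds.
\begin{enumerate}[label={--},topsep=2pt]
\item A \emph{start} chooses $c$, reads $\dashv$ from $x^1_c$ and $x^2_c$, and writes $(s_0,0,0,c,c)$ to $z$.
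\item A \emph{step} reads the tuple from $z$, chooses a transition $(s,h,\sigma,s')$, and reads $x^1_{c_1}$ and $x^2_{c_2}$. It then replaces $s$ by $s'$, $e_h$ by $e_h+1$, and $c_h$ by $c_h-1$. With the new values, it reads $x^h_{c_h}$, $y^1$, and $y^2$. It checks that the parities in $y^1$ and $y^2$ are $e_1$ and $e_2$, and that the letter in $y^h$ is $\sigma$. It writes the new tuple to $z$.
\end{enumerate}
A step is final if $s'$ is final and, for the new $c_1$ and $c_2$, it has read $\vdash$ from both $x^1_{c_1}$ and $x^2_{c_2}$. In (a), a second process executes reader transactions in a loop. In (b), there are unboundedly many reader processes, and each executes one transaction.

\head{From a violation to a run.} Follow the sources of $z$ backward from a final step. This gives a start $r_0$ and steps $r_1,\dots,r_m$, where $r_k$ reads $z$ from $r_{k-1}$ and $r_m$ is final. By $\rf;\rf$, the sources of $r_{k-1}$ are visible to $r_k$. Fix a head $h$, and let $\mu_k$ be the number of its moves in $r_1,\dots,r_k$.

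Let $\varphi_k$ be the index of the cell from which $r_k$ reads $y^h$, and let $\varphi_0=0$. Then $\varphi_k\geq\varphi_{k-1}$ and $\varphi_k\equiv\mu_k\pmod 2$. So $\varphi_k>\varphi_{k-1}$ when $h$ moves, and $\varphi_k-\mu_k$ is nondecreasing. In particular, $\mu_m\leq\varphi_m\leq n$.

Let $\beta_k$ be the index of the cell from which $r_k$ reads $x^h_{c_h}$, for the value $c_h$ that $r_k$ writes to $z$. The markers give $\beta_0=n$ and $\beta_m=0$. For $k\geq1$, let $\beta$ be the index of the cell from which $r_k$ reads $x^h_{c_h}$ for the old value of $c_h$. Then $\beta\geq\beta_{k-1}$. If $h$ does not move, then $\beta_k=\beta$. If $h$ moves, then $\beta_k\geq\beta-1$. This is trivial for $\beta=0$. Otherwise it holds because $X^h_{\beta-1}$ writes the newly read variable and is visible to $r_k$ through $X^h_\beta$. Summing over $k$ gives $0=\beta_m\geq n-\mu_m$.

Thus $\mu_m=\varphi_m=n$, and so $\varphi_k=\mu_k$ for all $k$. This holds for both heads, so the chosen transitions form an accepting run on $w_0\cdots w_n$.

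\head{From a run to a violation.} Let the writer write the accepted word. Then execute $r_0,\dots,r_m$ along the run. The step $r_k$ reads $z$ from $r_{k-1}$ and, for each head $h$, reads from the cells $Y^h_{\mu_k}$, $X^h_{n-\mu_{k-1}}$, and $X^h_{n-\mu_k}$. The start $r_0$ reads from $X^1_n$ and $X^2_n$.

The reads of the writer, the reads of $r_0$, and the reads of $z$ return the latest write, so they satisfy the axiom. In both (a) and (b), the cells visible to a step $r_k$ are its sources, their sources, and the sources of $r_{k-1}$. So the visible cells $Y^h_i$ have $i\leq\mu_k$. With $\beta=n-\mu_{k-1}$, the visible cells $X^h_i$ have $\beta-2\leq i\leq\beta+1$. The step reads from $X^h_\beta$ and possibly from $X^h_{\beta-1}$. The cells $X^h_{\beta+1}$ and $X^h_{\beta-2}$ write the third variable, which the step does not read. Hence the trace is consistent. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:undec}(c)]
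The process first guesses a word and executes the cells $Y^h_i$. It then executes a transaction $r_{-1}$ that writes $1$ to $z$, and a transaction $r_0$ that reads $({\vdash},0)$ from $y^1$ and $y^2$ and writes $0$ to $z$. After that, it simulates one transition of $\mathcal{A}$ in each of the transactions $r_1,r_2,\dots$. It keeps the state of $\mathcal{A}$, the parities $e_1$ and $e_2$, and $k\bmod2$ in its local state. The transaction $r_k$ reads $y^1$ and $y^2$ with the same checks as above. It also reads the value $k\bmod2$ from $z$ and writes this value back. It is final if it reaches a final state and reads $\dashv$ for both heads. Define $\mu_k$ and $\varphi_k$ as above.

Consider a violation. The transaction $r_{k-1}$ writes to $z$ a value different from the one that $r_k$ reads. So $r_k$ reads an older version, and $(r_k,r_{k-1})\in\rw$. Monotonic reads give $\varphi_k\geq\varphi_{k-1}$. If $\varphi_k\geq\varphi_{k-1}+2$, we get the forbidden cycle
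\[
r_{k-1}\xrightarrow{\rw}Y^h_{\varphi_{k-1}+1}\xrightarrow{\ww}Y^h_{\varphi_k}\xrightarrow{\rf}r_k\xrightarrow{\rw}r_{k-1}.
\]
So $\varphi_k-\varphi_{k-1}\in\{0,1\}$, and the parity checks give $\varphi_k=\mu_k$. Hence the word is accepted.

Conversely, given an accepting run, let $r_k$ read $y^h$ from $Y^h_{\mu_k}$ and, for $k\geq1$, read $z$ from $r_{k-2}$. From one $r_k$ to the next, the source of each variable stays the same or advances to the next write. So reads are monotonic. Suppose that there is a cycle $t\xrightarrow{\rw}u\xrightarrow{\ww}u'\xrightarrow{\rf}t'\xrightarrow{\rw}t$. Both $t$ and $t'$ read some variable, so $t=r_j$ and $t'=r_k$ for some $j,k\geq0$. The last edge is on $z$, which gives $j\geq k-1$. The transactions $u$ and $u'$ each write one variable only, so the first three edges concern the same variable. For this variable, the source of $r_k$ is at least two writes after that of $r_j$. This is impossible when $j\geq k-1$. \qed
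\end{proof}

\subsection{Lower Bound}

\begin{proof}[of Proposition~\ref{prop:lower}]
A lossy channel system is a finite automaton that sends and receives messages on FIFO channels that may lose messages. Its control-state reachability problem is $\mathbf{F}_{\omega^\omega}$-hard~\cite{CS08}.

A \emph{controller} process simulates the automaton, and $\bad$ accepts when it reaches the target state. For each channel $c$ there are two variables $x_c$ and $y_c$, and a \emph{relay} process that repeatedly copies $x_c$ to $y_c$ in one transaction. The variables are initially $\bot$, and no type reads $\bot$. To send $m$ on $c$, the controller writes $m$ and then a separator $\#$ to $x_c$, in two transactions. To receive $m$, it reads $m$ and then $\#$ from $y_c$, in two transactions.

Both models have monotonic reads. So in a consistent trace, the controller's successive reads of $y_c$ go back, through the relay, to a nondecreasing sequence of its own earlier writes to $x_c$. Consecutive values differ, so this sequence is strictly increasing. The messages received thus form a subsequence of those sent, and each is received after it is sent. Hence the controller follows a lossy run.

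Conversely, given a lossy run, let each relay copy every write at once, and let the controller read the copies of the messages that are not lost and of their separators. We check consistency under $\lvl{PSI}$, which implies it under $\lvl{CC}$. The relays read the latest write. Each variable is written by one process, so $\ww\subseteq\po$. Suppose that a transaction $u$ of the relay of $c$ is visible to a controller transaction $t$ that reads $y_c$. The path from $u$ to $t$ leaves the relay by an edge $\rf_{y_c}$, from some $u'\geq u$ to a controller transaction $t'\leq t$. Then $u\leq u'=\src(t',y_c)\leq\src(t,y_c)$. \qed
\end{proof}

\end{document}
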